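\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\title{A short proof of Addington's theorem \\ on Hilbert schemes of K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand \C {\mathbb C}
\newcommand \I {\mathcal I}
\newcommand \LL {\mathcal L}
\renewcommand \O {\mathcal O}
\renewcommand \P {\mathbb P}

\DeclareMathOperator \id {id}
\DeclareMathOperator \Ext {Ext}
\DeclareMathOperator \Hom {Hom}
\DeclareMathOperator \RHom {RHom}
\DeclareMathOperator \RGamma {R\Gamma}
\DeclareMathOperator \cone {cone}
\DeclareMathOperator \coker {coker}
\DeclareMathOperator \im {im}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}

\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
Addington showed that the universal ideal sheaf defines a $\P^{n-1}$-functor from a K3 surface to its Hilbert scheme of $n$ points, and hence an autoequivalence of the derived category of the Hilbert scheme.  We give a short proof, monad structure included.  The main calculation consists of two long exact sequences and Serre duality.  It needs neither the derived McKay correspondence nor the Hilbert scheme of nested triples.
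\end{abstract}

\section*{Introduction}

This note rests on a count of degrees.  Let $S$ be a complex projective K3 surface, let $n \ge 2$, and let $F\colon D^b(S) \to D^b(S^{[n]})$ be the functor whose kernel is the universal ideal sheaf.  Take two different negative powers $A$ and $B$ of an ample line bundle on $S$.  Then two long exact sequences lead from $\Ext^*(FA,FB)$ to $\Ext^*(A,B) \otimes H^*(\P^{n-1},\C)$, and in each of them the remaining term lives in degree $2n$ alone.  So the two groups agree up to degree $2n-2$, and Serre duality turns the last two degrees into degrees $1$ and $0$, which are already known.

In \S\ref{hilb} we deduce from this the theorem of Addington \cite[Thm.~2]{addington} that the right adjoint $R$ of $F$ satisfies
\[ RF \cong \id_S \oplus [-2] \oplus \dotsb \oplus [-2n+2], \]
with the monad structure required of a $\P^{n-1}$-functor.  In \S\ref{twist} we check that the resulting $\P$-twist is an autoequivalence of $D^b(S^{[n]})$.  No result of \cite{addington} is assumed.  We do not discuss the separate theorem on cubic 4-folds proved there.

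Addington writes the ideal sheaf of the universal subscheme $Z$ as the complex $\O \to \O_Z$, in both $R$ and $F$, and computes the four resulting kernels.  The hardest involves the two components of $Z \times_{S^{[n]}} Z$, and requires a base change criterion and a proof that the singular scheme $S^{[n-2,n-1,n]}$ is irreducible.  One diagram chase then cancels the unwanted summands, and another yields the monad structure.  Markman and Mehrotra \cite[Thm.~1.1]{mm} found the splitting of $RF$ independently, using the equivalence of Bridgeland--King--Reid \cite{bkr} and Haiman \cite{haiman}.  That equivalence also underlies the formulas of Scala \cite{scala} and Krug \cite{krug_ext} for tautological sheaves, which give the same four kernels; see Meachan \cite{meachan} and Krug--Sosna \cite{ks}.  Krug \cite{krug_remarks} later shortened the proofs of these formulas considerably, but this route still depends on Haiman's $n!$ theorem, and the cancellation remains to be done.

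We expand the ideal sheaf in the first argument of $\Ext$ only.  In the second we use the exact sequence relating the universal ideals for $n$ and $n-1$ points, so no fiber product arises.  Testing on negative line bundles then leaves nothing to cancel.  And since every step is linear over $H^*(\O_{S^{[n]}})$, the monad structure takes only a formal identity.

The ingredients themselves are known.  The exact sequence is the one that drives the induction of Ellingsrud, G\"ottsche and Lehn \cite{egl}; Marian and Negu\c t \cite{mn} use nested schemes in a similar spirit to compute $\Ext$ groups on Quot schemes of curves.  The idea of bringing $S^{[n-1,n]}$ and the action of $H^*(\O_{S^{[n]}})$ to this problem is Addington's, and the map $\alpha$ below appears in \cite{mm} and in \cite[\S2.5]{addington}.

\paragraph{Conventions.}  Functors are derived, and $\P(-)$ parametrizes rank-1 quotients.  We identify Fourier--Mukai functors with their kernels, and maps between them are always maps of kernels.  This includes the unit $\eta\colon \id \to RF$ and the counit $\epsilon\colon FR \to \id$, which satisfy $\epsilon F \circ F\eta = 1$ and $R\epsilon \circ \eta R = 1$ at that level \cite{cw}.  Even shifts of maps are left out of the notation.

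\section{Hilbert scheme calculation} \label{hilb}

By Fogarty \cite{fogarty} and Beauville \cite{beauville}, $S^{[n]}$ is a smooth projective variety of dimension $2n$ with trivial canonical bundle, and
\[ H^*(\O_{S^{[n]}}) = \C[h]/h^{n+1}, \qquad \deg h = 2. \]
Pushing $h$ forward along the diagonal gives a map $h\colon \id[-2] \to \id$ of endofunctors of $D^b(S^{[n]})$, which acts on all $\Ext$ groups as multiplication by $h$.  Let $Z_n \subset S \times S^{[n]}$ be the universal subscheme, $\I_n$ its ideal sheaf, and $F = F_n$ the functor with kernel $\I_n$.  Put
\[ \theta = RhF\colon RF[-2] \to RF, \qquad \alpha_j = \theta^j \circ \eta\colon \id_S[-2j] \to RF. \]

\begin{thm}[Addington, Markman--Mehrotra] \label{main}
Let $n \ge 2$.\footnote{For $n=1$ there is no part (b), and part (a) holds because $F[1]$ is the spherical twist around $\O_S$ \cite{st}.}
\begin{enumerate}
\renewcommand \labelenumi {(\alph{enumi})}
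\item The map
\[ \alpha = (\alpha_0, \dotsc, \alpha_{n-1})\colon \id_S \oplus [-2] \oplus \dotsb \oplus [-2n+2] \longrightarrow RF \]
is an isomorphism in $D^b(S \times S)$.
\item The composition
\[ RF[-2] \xrightarrow{\alpha_1 RF} RFRF \xrightarrow{R \epsilon F} RF \]
equals $\theta$, and its matrix with respect to $\alpha$ is
\[ \begin{pmatrix}
0 \\
1 & 0 \\
& \ddots & \ddots \\
& & 1 & 0 & * \\
& & & 1 & *
\end{pmatrix}, \]
where the blank entries are zero.
\end{enumerate}
\end{thm}

As both canonical bundles are trivial, the left adjoint $L$ of $F$ satisfies $R \cong L[-2n+2]$.  This condition, together with (a) and (b), makes $F$ a $\P^{n-1}$-functor.

We set up two exact triangles in \S\ref{nested} and find the cohomology of their terms in \S\ref{coho}.  The degree count is in \S\ref{count}.  Parts (a) and (b) follow in \S\ref{kernels} and \S\ref{monad}.

\subsection{The nested Hilbert scheme} \label{nested}

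Here and in \S\ref{coho} we allow any $n \ge 1$.  Let $N = S^{[n-1,n]}$ be the scheme of pairs $\zeta \subset \xi$ of subschemes of lengths $n-1$ and $n$.  It comes with maps
\[ f\colon N \to S^{[n-1]}, \qquad g\colon N \to S^{[n]}, \qquad q\colon N \to S, \]
which record $\zeta$, $\xi$, and the support of $\I_\zeta/\I_\xi$.  We quote its classical description from \cite[\S\S2--3]{es} and \cite[\S1]{egl}:
\begin{itemize}
\item $N$ is irreducible of dimension $2n$, and smooth (Cheah \cite{cheah}, Tikhomirov \cite{tik}).
\item The map $\gamma = (q,f)\colon N \to S \times S^{[n-1]}$ identifies $N$ with $\P(\I_{n-1})$, and the map $\phi = (q,g)\colon N \to S \times S^{[n]}$ identifies it with $\P(\omega_{Z_n})$.
\item If $\LL$ is the line bundle $\O(1)$ on $\P(\I_{n-1})$, there is an exact sequence on $S \times N$
\begin{equation} \label{recursion}
0 \to (1 \times g)^* \I_n \to (1 \times f)^* \I_{n-1} \to (q,1)_* \LL \to 0.
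\end{equation}
\end{itemize}
The universal ideals are flat over the Hilbert schemes, so in \eqref{recursion} the derived and underived pullbacks agree.

The next lemma is well known; compare \cite[\S2.1]{addington}.  We prove it by the usual Koszul argument, as found for example in \cite[\S3]{zhao}.

\begin{lem} \label{push}
We have
\[ \omega_N \cong \LL^{-1}, \qquad \gamma_* \O_N = \O_{S \times S^{[n-1]}} \cong \gamma_* \omega_N, \qquad \phi_* \O_N = \O_{Z_n}. \]
\end{lem}
\begin{proof}
Let $u\colon V \to W$ be a map of vector bundles of ranks $v$ and $w$ on a smooth variety $X$, and let $\pi\colon \P(W) \to X$ be the projection.  Then $Y = \P(\coker u) \subset \P(W)$ is the zero scheme of a section of $\pi^* V^\vee(1)$.  Suppose that it has codimension $v$.  Adjunction gives
\begin{equation} \label{adjunction}
\omega_Y = \O_Y(v-w) \otimes \pi^*(\omega_X \otimes \det W \otimes \det V^\vee),
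\end{equation}
and the ideal $\I_Y$ has a Koszul resolution with $\pi^* \Lambda^k V(-k)$ in degree $1-k$, for $1 \le k \le v$.  Under $\pi_*$ the $k$th term vanishes if $k < w$, and otherwise lands in degree $(1-k) + (w-1) \le 0$.  So $R^i \pi_* \I_Y = 0$ for $i > 0$.  Hence $\pi_* \O_Y$ is a sheaf and a quotient of $\O_X$; that is, it is the structure sheaf of the scheme-theoretic image of $Y$.

Each $\I_m$ is a flat family of torsion-free sheaves on a smooth surface, so it has a resolution by vector bundles
\[ 0 \to V \xrightarrow{u_m} W \to \I_m \to 0. \]
Here $w = v+1$ and $\det V \cong \det W$, and $\coker u_m^\vee = \mathcal{E}xt^2(\O_{Z_m}, \O) = \omega_{Z_m}$.  Since $\dim N = 2n$, the previous paragraph applies both to $u_{n-1}$ and to $u_n^\vee$, with $Y = N$.  For $u_{n-1}$, formula \eqref{adjunction} reads $\omega_N \cong \LL^{-1}$, and we get $\gamma_* \O_N = \O$, whence $\gamma_* \omega_N \cong \O$ by Grothendieck duality.  For $u_n^\vee$, the image is $Z_n$, which is reduced because it is finite, flat and generically \'etale over $S^{[n]}$.
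\end{proof}

Thus $\O_{Z_n}$ is the kernel of the functor $g_* q^*$.  The sequences $0 \to \I_n \to \O \to \O_{Z_n} \to 0$ and \eqref{recursion} now give exact triangles, natural in $A, B \in D^b(S)$:
\begin{gather}
F_n A \to \RGamma(A) \otimes \O_{S^{[n]}} \to g_* q^* A, \label{first} \\
g^* F_n B \to f^* F_{n-1} B \to q^* B \otimes \omega_N^{-1}. \label{second}
\end{gather}

\subsection{Two cohomology groups} \label{coho}

We let $h$ act on cohomology groups on $N$ through $g^* h$.  The following is a case of Danila's formula for the cohomology of a tautological bundle \cite{danila}.

\begin{lem} \label{taut}
Let $C$ be a line bundle on $S$ with cohomology in a single degree $d$.
\begin{enumerate}
\renewcommand \labelenumi {(\alph{enumi})}
\item Pullback induces an isomorphism of graded $\C[h]$-modules
\[ H^*(C) \otimes \C[h]/h^n \cong H^*(N, q^* C). \]
\item $H^*(S^{[n]}, F_n C)$ is concentrated in degree $d + 2n$.
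\end{enumerate}
\end{lem}
\begin{proof}
(a) This is trivial for $n=1$, so let $n \ge 2$.  Since $\gamma_* \O_N = \O$, the K\"unneth formula gives
\[ H^*(\O_N) = \C[\sigma,t]/(\sigma^2, t^n), \qquad H^*(q^* C) = H^*(C) \otimes \C[t]/t^n, \]
where $\sigma$ and $t$ are the degree-2 generators coming from $S$ and $S^{[n-1]}$.  Write $g^* h = \lambda t + \mu \sigma$.  By Lemma \ref{push} the algebra $g_* \O_N$ is locally free of rank $n$, so its trace shows that $g^*$ is injective on $H^*(\O_{S^{[n]}})$.  As $h^2 \ne 0$ and $\sigma^2 = 0$, it follows that $\lambda \ne 0$.  But $\sigma$ kills $H^*(C)$ for degree reasons, so $h$ acts on $H^*(q^* C)$ as $\lambda t$.

(b) By (a), the second map of \eqref{first}, with $A = C$, induces on cohomology the quotient map
\[ H^*(C) \otimes \C[h]/h^{n+1} \to H^*(C) \otimes \C[h]/h^n. \]
So $H^*(F_n C)$ is its kernel $H^d(C) \cdot h^n$.
\end{proof}

\subsection{Main calculation} \label{count}

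From now on $n \ge 2$.  Fix an ample line bundle $\O_S(1)$.  By Kodaira vanishing, $\O_S(a)$ has only $H^0$ when $a > 0$ and only $H^2$ when $a < 0$.

\begin{prop} \label{low}
Let $A = \O_S(-a)$ and $B = \O_S(-b)$ with $a, b > 0$.  In degrees $i \le 2n-2$ there are isomorphisms
\[ \Ext^i(FA, FB) \cong H^i(N, q^*(A^\vee \otimes B)), \]
and within this range they commute with multiplication by $h$.
\end{prop}
\begin{proof}
Apply $\RHom(-,FB)$ to \eqref{first}.  The middle term becomes
\[ \RGamma(A)^\vee \otimes \RGamma(F_n B), \]
which by Lemma \ref{taut}(b) lives in degree $-2 + (2+2n) = 2n$.  So for $i \le 2n-2$ the connecting map is an isomorphism
\begin{equation} \label{conn1}
\Ext^i(FA, FB) \xrightarrow\cong \Ext^{i+1}(g_* q^* A, FB).
\end{equation}

Next tensor \eqref{second} with $q^* A^\vee \otimes \omega_N$ and apply $\RGamma$.  Since $\gamma_* \omega_N \cong \O$, the middle term becomes
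\[ \RGamma\big(\gamma^*(A^\vee \boxtimes F_{n-1} B) \otimes \omega_N\big) \cong \RGamma(A^\vee) \otimes \RGamma(F_{n-1} B), \]
which lives in degree $0 + (2 + 2(n-1)) = 2n$.  So for $i \le 2n-2$ the connecting map is an isomorphism
\begin{equation} \label{conn2}
H^i(q^*(A^\vee \otimes B)) \xrightarrow\cong H^{i+1}(q^* A^\vee \otimes g^* FB \otimes \omega_N).
\end{equation}

Grothendieck duality identifies the right-hand sides of \eqref{conn1} and \eqref{conn2}, because $g^! = g^*(-) \otimes \omega_N$.  This identification and the two connecting maps commute with $h$ by naturality.
\end{proof}

\begin{prop} \label{all}
Let $A$ and $B$ be as above, with $a > b > 0$.  Then the map
\[ \Hom(A,B)^{\oplus n} \to \Ext^*(FA, FB), \qquad (s_0, \dotsc, s_{n-1}) \mapsto \sum_j h^j \cdot F(s_j) \]
is bijective.
\end{prop}
\begin{proof}
Suppose first that $i \ge 2n-1$.  Then $2n-i \le 1 \le 2n-2$, so Serre duality and Proposition \ref{low}, with $A$ and $B$ exchanged, give
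\[ \Ext^i(FA, FB)^\vee \cong \Ext^{2n-i}(FB, FA) \cong H^{2n-i}(q^*(B^\vee \otimes A)). \]
This vanishes by Lemma \ref{taut}(a), since $B^\vee \otimes A$ has only $H^2$.  In the remaining degrees we apply Proposition \ref{low} as it stands.  Since $A^\vee \otimes B$ has only $H^0$, Lemma \ref{taut}(a) yields an isomorphism of graded $\C[h]$-modules
\[ \Ext^*(FA, FB) \cong \Hom(A,B) \otimes \C[h]/h^n. \]

It remains to see that $F\colon \Hom(A,B) \to \Hom(FA,FB)$ is bijective, and as the dimensions agree, injectivity is enough.  Because $A$ has only $H^2$, the triangle \eqref{first} identifies the cohomology sheaf $\mathcal H^1(FA)$ with $g_* q^* A$, the vector bundle whose fiber at $\xi$ is $H^0(A|_\xi)$.  The same holds for $B$, and $F(s)$ acts on these fibers as $s|_\xi$.  If $s \ne 0$, this is non-zero for some $\xi$.
\end{proof}

\subsection{From line bundles to kernels} \label{kernels}

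\begin{proof}[Proof of Theorem \ref{main}(a)]
Let $K \in D^b(S \times S)$ be the cone on $\alpha$.  For $A$ and $B$ as in Proposition \ref{all} we have $\Ext^*(A,B) = \Hom(A,B)$, and the map
\[ \bigoplus_{j=0}^{n-1} \Ext^*(A, B[-2j]) \to \Ext^*(A, RFB) = \Ext^*(FA, FB) \]
induced by $\alpha$ is the bijection of that proposition.  Hence
\[ \RHom\big(\O_S(-a), K(\O_S(-b))\big) = 0 \qquad \text{for all } a > b > 0. \]
By Serre's theorems, an object $G \in D^b(S)$ with $\RGamma(G(a)) = 0$ for all $a \gg 0$ is zero.  So $K(\O_S(-b)) = 0$ for all $b > 0$.  Taking the fiber at a point $x \in S$, we see that $K_x = K|_{S \times x}$ satisfies $\RGamma(K_x(-b)) = 0$, or dually $\RGamma(K_x^\vee(b)) = 0$, for all $b > 0$.  Thus $K_x = 0$ for every $x$, and $K = 0$.
\end{proof}

\subsection{Monad structure} \label{monad}

\begin{proof}[Proof of Theorem \ref{main}(b)]
The interchange law for the maps $h$ and $\epsilon$ says that
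\begin{equation} \label{interchange}
\epsilon \circ hFR = h \circ \epsilon = \epsilon \circ FRh.
\end{equation}
Therefore\footnote{The other inclusion $RF\alpha_1$ of $RF[-2]$ into $RFRF$ gives the same answer, by the second equality in \eqref{interchange}.}
\[ R\epsilon F \circ \alpha_1 RF
= R\epsilon F \circ RhFRF \circ \eta RF
= RhF \circ R\epsilon F \circ \eta RF
= \theta. \]
By definition $\theta \circ \alpha_j = \alpha_{j+1}$, which accounts for the first $n-1$ columns of the matrix.  The entry of the last column in row $j$, for $0 \le j \le n-1$, lies in $\Ext^{2n-2j}_{S \times S}(\O_\Delta, \O_\Delta)$.  This group vanishes for $j < n-2$, as $S \times S$ is smooth of dimension 4.
\end{proof}

\section{The \texorpdfstring{$\P$}{P}-twist} \label{twist}

With Theorem \ref{main} proved, one could obtain the autoequivalence from the general theory of $\P$-functors.  For completeness we derive it directly.  The outline is that of \cite[\S\S3.3--3.5]{addington}, which builds on Huybrechts--Thomas \cite{ht} and Ploog \cite{ploog}; having $h$ at our disposal shortens the steps.

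\subsection{Construction}

By \eqref{interchange}, the map $\psi = (\epsilon FR - FR\epsilon) \circ F\alpha_1 R$ that enters the definition of the $\P$-twist is simply
\[ \psi = hFR - FRh\colon FR[-2] \to FR, \]
and $\epsilon \circ \psi = 0$.  So $\epsilon$ extends to a map $\tilde\epsilon\colon Q \to \id$, where $Q = \cone \psi$.  The extension is unique, because
\[ \Hom(FR[-1], \id) = \Hom(\id_S, RF[1]) = \Ext^1(\O_\Delta, \O_\Delta) = H^1(\O_S) \oplus H^0(T_S) = 0. \]
The \emph{$\P$-twist} is $P = \cone \tilde\epsilon$.

\subsection{Action on a spanning class}

Let $\im F$ be the class of objects $FA$, and $\ker R$ the class of objects killed by $R$.  An object right orthogonal to $\im F$ lies in $\ker R$, so if it is also right orthogonal to $\ker R$ then it is zero.  By Serre duality the same holds on the left, so $\im F \cup \ker R$ is a spanning class.  The map $\id \to P$ is an isomorphism on $\ker R$, since $Q$ vanishes there.

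\begin{prop} \label{PF}
$PF \cong F[-2n+2]$ and $RP \cong R[-2n+2]$.
\end{prop}
\begin{proof}
The composition $F \xrightarrow{F\eta} FRF \to QF$ is a section of $\tilde\epsilon F$, so its cone is $PF[-1]$.  By the octahedral axiom, $PF[-1]$ is then the cone on
\[ (F\eta, \psi F)\colon F \oplus FRF[-2] \to FRF, \qquad \text{where } \psi F = hFRF - F\theta. \]
Using $\alpha$, we view this as a map
\[ \bigoplus_{k=0}^n F[-2k] \to \bigoplus_{k=0}^{n-1} F[-2k]. \]
It is the identity on the summand $F$.  For $1 \le k \le n-1$ it has two components on $F[-2k]$, namely $-1$ into $F[-2k]$ and $hF$ into $F[-2k+2]$.  So its restriction to the first $n$ summands is triangular and invertible, and its cone is $F[-2n+1]$.

The same reasoning applies to $(\eta R, R\psi)\colon R \oplus RFR[-2] \to RFR$, where $R\psi = \theta R - RFRh$, and gives the second isomorphism.
\end{proof}

\subsection{Proof of equivalence}

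\begin{thm}[Addington]
The functor $P$ is an autoequivalence of $D^b(S^{[n]})$.
\end{thm}
\begin{proof}
A Fourier--Mukai endofunctor of a connected smooth projective variety with trivial canonical bundle is an equivalence as soon as it is bijective on all $\Ext$ groups between objects of a spanning class \cite[Cor.~1.56]{huybrechts}.  So we consider
\begin{equation} \label{ff}
P\colon \Ext^*(G, G') \to \Ext^*(PG, PG'), \qquad G, G' \in \im F \cup \ker R.
\end{equation}

Suppose that $G' \in \ker R$.  If $G \in \ker R$ too, then \eqref{ff} is bijective because $\id \to P$ is an isomorphism on both objects.  If $G \in \im F$, then $PG \in \im F$ by Proposition \ref{PF}, and both sides vanish.

For $G' \in \im F$, let $P^r$ be the right adjoint of $P$.  The right adjoint of $R \cong L[-2n+2]$ is a shift of $F$, so passing to right adjoints in $RP \cong R[-2n+2]$ gives $P^r F \cong F[2n-2]$.  Hence $P^r P F \cong F$.  The unit $F \to P^r P F$ is non-zero, being adjoint to the identity of $PF \ne 0$.  As $\Hom(F,F) = \Hom(\id_S, RF) = \C$, it is an isomorphism.  Thus \eqref{ff} is bijective for every $G$.
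\end{proof}

\end{document}
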